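# A Complete Criterion for Estimating Causal Effects from a Single Network

Claude

*Autonomous unpublished manuscript*

## Abstract

Identification theory treats the observed data distribution as known, but under full interference the analyst has only one draw from it. We determine when identification implies estimability from that draw. We work with hidden variable chain graph models that have bounded degree and depth, finite state spaces, and shared parameters. Call a sequence of graphs *log-separable* if deleting $o(n)$ vertices leaves components of size $o(\log n)$. We prove that an identified interventional distribution can be learned in every such model on a given graph if and only if its bidirected part is log-separable. Undirected edges play no role in this criterion, no weak dependence condition is needed, and maximum likelihood succeeds whenever the criterion holds. The same threshold governs network average effects. On log-separable networks, every identified effect is consistently estimable provided the counterfactual outcome concentrates. On every other sequence of networks, there is a randomized experiment whose outcome concentrates and whose effect is identified, yet cannot be estimated even from polynomially many replicates.

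## 1 Introduction

A causal parameter is identified if it is a function of the observed data distribution. With independent samples this distribution can be learned, so identification leads to estimation. In studies of social networks and epidemics the link is less clear. Contagion and latent homophily make units dependent [21], and the whole study may be one draw from a distribution whose dimension grows with the number of units.

The identification problem is well understood. The ID algorithm solves it for hidden variable DAGs [20, 23, 26]. Sherman and Shpitser [22] extended the solution to causal chain graphs [10] with block-safe hidden variables. They illustrated estimation from one network by simulation, and noted that the asymptotic theory was open.

Work on estimation has treated particular functionals. Auto-g-computation [25] handles chain graphs without hidden variables. Other estimators use local or weak dependence [11, 13, 17], or special interaction matrices, for which some low temperature regimes are tractable [4, 5]. Latent confounding has been allowed within the layers of a three-layer model [27], and in low-rank form under Dobrushin's condition [19]. Parameters of fully observed Ising models can be estimated from one sample without weak dependence [8, 9]. To our knowledge, no existing result says when the effects identified by the general theory can be estimated from one network.

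We answer this question with matching positive and negative results. Contagion, however strong, does not prevent learning an identified interventional distribution. What matters is whether the graph of latent confounding can be cut into pieces of sub-logarithmic size. When it can, the maximum likelihood plug-in estimator is consistent. When it cannot, estimation may fail even with randomized treatments.

## 2 A Motivating Example

Consider $n$ users whose friendships form a 3-regular graph with no cycle shorter than $\xi\log n$, for a constant $\xi>0$. User $i$ has a hidden leaning $U_i=\pm1$, given by a fair coin. Each user is independently invited to a discussion forum ($A_i=1$) with probability $\pi$.

Each tie $ij$ has an observed sign $M_{ij}$, friendly or hostile. If both users are invited, then $M_{ij}=U_iU_j$ with probability $\sigma$. In all other cases $M_{ij}$ is a fair coin.

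Users then settle on opinions $Y_i=\pm1$, tending to agree across friendly ties and disagree across hostile ones. The law of $Y$ is proportional to $\exp\{-50N(y,M)\}$, where $N$ counts the strained ties, those with $y_iy_j\ne M_{ij}$. We want the expected fraction of strained ties if everyone were invited.

Treatment is randomized, so $p(m,y\mid \mathrm{do}(a))=p(m,y\mid a)$. All units share the same mechanisms, and the only unknown is $\sigma$. Nevertheless, the effect cannot be estimated. For a small constant $\pi$, the invited users span a forest with high probability. On a forest the products $U_iU_j$ are independent fair coins, so the data look the same for $\sigma=0$ and $\sigma=0.98$. When everyone is invited, the expected fraction of strained ties is at least $0.05-o(1)$ in the first case and at most $0.02$ in the second. Appendix B gives the calculation.

The rest of the paper determines when this kind of failure is possible. Section 3 reviews chain graphs and defines the single-network setting. Section 4 gives the criterion for learning interventional distributions. Section 5 treats network average effects, and Section 6 concludes. Proofs are in Appendix A.

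## 3 Background on Chain Graphs and Identification

### 3.1 Graph Theory

A chain graph $\mathcal G$ has directed and undirected edges and no partially directed cycle. Its *blocks* are the components of its undirected part. The boundary $\mathrm{bd}(v)$ consists of the parents and neighbors of $v$. Distances ignore edge types. A set $U'\subseteq U$ is *ancestral in* $U$ if it contains every parent in $U$ of each of its members.

The vertices are split into an observed set $V$ and a hidden set $H$. We take hidden vertices in the usual canonical form, with no parents or neighbors. As in [22], they are *block-safe*: none is a parent of a vertex that has a neighbor. Let $B^*$ be the set of vertices that have a neighbor, and let $D^*=V\setminus B^*$.

Write $u\leftrightarrow v$ if $u$ and $v$ share a hidden parent. For $T\subseteq V$, the *confounding graph* $\Gamma_T$ has vertex set $T\cap D^*$ and these bidirected edges. Its components are the *districts* of $T$.

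### 3.2 Causal Chain Graph Models

The joint law is the product over blocks $B$ of the kernels
$$p_\theta(x_B\mid x_{\mathrm{pa}(B)})\propto\exp\sum_\alpha\phi_\alpha(x_\alpha;\theta).$$
The sum is over sets $\alpha$ such that $\alpha\cap B$ is nonempty and complete, and each vertex of $\alpha\setminus B$ is a parent of all of $\alpha\cap B$. For $v\in B^*$, we write $p(x_v\mid x_{\mathrm{bd}(v)})$ for the single-site conditional of its block kernel.

Under the semantics of [10], the law of $X_T$ when all other observed variables are set by intervention is
$$Q[T](x)=\sum_{x_H}p(x_H)\prod_{B\subseteq V}p(x_{B\cap T}\mid x_{B\setminus T},x_{\mathrm{pa}(B)}).$$
Two identities follow directly:
$$Q[T]=Q[T\cap B^*]\prod_{D\text{ district of }T}Q[D],\tag{1}$$
$$Q[U']=\sum_{x_{U\setminus U'}}Q[U]\qquad\text{if $U'$ is ancestral in }U\subseteq D^*.\tag{2}$$

For disjoint $A,Y\subseteq V$, let $Y^*$ consist of $Y$ and the observed vertices with a partially directed path to $Y$ that avoids $A$. The law of $X_{Y^*}$ under $\mathrm{do}(a)$ is $Q[Y^*]$ evaluated at $x_A=a$.

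### 3.3 Identification with Hidden Variables

A vertex $v\in U\subseteq D^*$ is *fixable* in $U$ if its district in $U$ contains no proper descendant of $v$ in the induced subgraph $\mathcal G_U$. A set is *reachable from* $U$ if it is obtained from $U$ by removing one fixable vertex at a time. It is *reachable* if it is reachable from $D^*$.

We call $T$ *identified* if all its districts are reachable. By Theorem 2 of [22], $p(y\mid\mathrm{do}(a))$ is nonparametrically identified exactly when $Y^*$ is identified in this sense. Our proofs use only the graphical condition.

### 3.4 Modeling a Single Network

All objects are indexed by $n$, which we usually suppress. The analyst knows the graph and the parametric family, and observes one draw of $X_V$ from $P_\theta$.

**Definition 1.** A sequence of models is *bounded* if, for some constant $K$:

1. $\mathcal G$ has at most $Kn$ vertices and maximum degree at most $K$, and each directed path has at most $K$ edges.
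2. Each variable has at most $K$ states.
3. The parameter space is $[0,1]^q$ with $q\le K$, and each potential is bounded by $K$ and is $K$-Lipschitz in $\theta$.

The model *lives on* a bounded-degree network with $n$ units if each variable is assigned to a unit, each unit has at most $K$ variables, and adjacent variables belong to equal or adjacent units.

Blocks and districts may span the whole network. Interactions may be far stronger than Dobrushin's condition allows. Potentials may differ across units in any known way, and $\theta$ itself need not be identified. Below, $C$ and $c$ denote positive constants that depend only on the bounds in this definition and may change from line to line.

## 4 A Complete Criterion for Estimation from One Sample

We say that $Q[T]$ is *estimable* if there is a kernel $\hat Q$, computed from the sample, such that for every $\varepsilon>0$,
$$\sup_\theta P_\theta\big(\|\log\hat Q-\log Q_\theta[T]\|_\infty>\varepsilon n\big)\to0 .$$
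Thus the log-probability per unit is learned at every configuration and for every treatment assignment.

**Definition 2.** Let $\mathrm{sep}(\Gamma,k)$ be the least number of vertices whose deletion leaves components of size at most $k$. A sequence $(\Gamma_n)$ is *log-separable* if $\mathrm{sep}(\Gamma_n,\xi\log n)=o(n)$ for every $\xi>0$.

This relaxes hyperfiniteness, which plays a similar role in property testing [16]. Lattices, bounded-degree planar graphs [12], and disjoint clusters of size $o(\log n)$ are log-separable. Bounded-degree expanders, including random 3-regular graphs [7], are not. Neither are disjoint expanders of size $\log n$, so the criterion is relevant even under partial interference.

**Theorem 1.** *In a bounded model, let $T$ be identified, let $k\ge1$, and let $\hat\theta$ maximize $p_\theta(X_V)$. For every $\theta$, with probability at least $1-C/n$,*
$$\frac1n\big\|\log Q_{\hat\theta}[T]-\log Q_\theta[T]\big\|_\infty\le\delta_n:=C\,\frac{\mathrm{sep}(\Gamma_T,k)}{n}+e^{Ck}\sqrt{\frac{\log n}{n}}.\tag{3}$$
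*Given an optimal separating set, an estimator $\tilde\theta$ with the same guarantee can be computed with $n^Ce^{Ck}$ arithmetic operations and evaluations of potentials.*

The main step is to weight local events by inverse conditional probabilities of nearby block variables. The weighted indicators can be dependent, but the expectation of any product of them factorizes exactly. This gives Hoeffding's inequality at any strength of dependence. We combine it with Besag's coding method [3] and Birgé's construction of estimators from tests [6].

**Theorem 2.** *Let $(\mathcal G_n)$ satisfy condition 1 of Definition 1, and let $T_n$ be identified. Then $Q[T_n]$ is estimable in every bounded model on $(\mathcal G_n)$ if and only if $(\Gamma_{T_n})$ is log-separable.*

For necessity, we let the hidden variables generate a linear code that is exactly uniform on small clusters but has a linear entropy deficit overall. This is a finite counterpart of the Ornstein–Weiss example [18] and its extension to nonamenable groups [2]. It is related to constructions of limited independence from expanders [24] and to undetectable planted partitions [15].

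## 5 Network Average Effects

Let $F$ be a function of $X_Y$ with values in $[0,1]$, such as the average outcome, and put $\tau(\theta)=\mathbb E_\theta[F\mid\mathrm{do}(a)]$. A network average effect is a difference of two such means. We call $\tau$ identified if $Y^*$ is.

At a phase transition, an arbitrarily small change in $\theta$ can move $\tau$ by a constant. The following condition separates this difficulty from the one we study.

**Definition 3.** The parameter $\theta$ is *regular* if, for every $\varepsilon>0$, the probability $P_\theta(|F-\tau(\theta)|>\varepsilon\mid\mathrm{do}(a))$ decays exponentially in $n$.

If $\|\log\hat Q-\log Q_\theta[Y^*]\|_\infty\le\delta n$, then the mean $\hat\tau$ of $F$ under $\hat Q$ satisfies
$$|\hat\tau-\tau(\theta)|\le\varepsilon+e^{\delta n}P_\theta\big(|F-\tau(\theta)|>\varepsilon\mid\mathrm{do}(a)\big).\tag{4}$$

**Theorem 3.** *For a sequence of bounded-degree networks, the following are equivalent.*

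*(a) The networks are log-separable.*

*(b) In every bounded model living on them, $Q[Y^*]$ is estimable whenever $Y^*$ is identified.*

*(c) In every bounded model living on them, every identified mean $\tau$ has an estimator that is consistent at all regular $\theta$.*

*Under (a), the estimator in (c) can be taken to be $\tau(\hat\theta)$. Given the separating sets, and if $F$ can be evaluated in polynomial time, there is also a polynomial-time estimator.*

Theorem 1 also yields a confidence interval. Take the range of $\tau(\theta')$ over all $\theta'$ with $\|\log Q_{\theta'}[Y^*]-\log Q_{\hat\theta}[Y^*]\|_\infty\le n\delta_n$. It has coverage at least $1-C/n$ at every $\theta$, regular or not. If $\delta_n\to0$, then by (4) its length tends to zero in probability at regular $\theta$.

Regularity is typical when contagion acts on the outcomes. Suppose a set $O\subseteq Y^*$ contains the endpoints of every undirected edge of $\mathcal G_{Y^*}$, and no vertex of $O$ has a hidden parent or a child in $Y^*$. Call a coordinate $\beta$ of $\theta$ an *intercept* if it enters the interventional law only through the potentials of $O$, and their sum equals $\mathcal H(x)+\beta nF(x)$ up to a constant, with $\mathcal H$ free of $\beta$. The usual intercept of an Ising outcome model is an example.

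**Proposition 1.** *Let $\beta$ be an intercept in a bounded model, and fix the other coordinates of $\theta$.*

*(i) Every subsequence has a further subsequence along which all but countably many $\beta$ are regular.*

*(ii) If $Y^*$ is identified, then $\int_0^1\mathbb E_\theta|\tau(\hat\theta)-\tau(\theta)|\,d\beta\le C\delta_n^{1/4}$, with $\delta_n$ as in (3) for $T=Y^*$.*

The failure of (c) needs only a simple diagram. For friends $i$ and $j$, take
$$A_i\to M_i\to Y_i,\qquad M_i\leftarrow U_{ij}\to M_j,\qquad Y_i-Y_j,\tag{5}$$
where $U_{ij}$ is hidden.

**Theorem 4.** *Suppose a sequence of bounded-degree networks is not log-separable, and let $r>0$. There is a bounded model with diagram (5), independent Bernoulli treatments of constant probability, and parameter $(\theta_1,\beta)\in[0,1]^2$, together with an average $F$ of local functions and a constant $\varepsilon_0>0$, with the following properties. For infinitely many $n$ and every $\beta$,*
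$$\mathrm{TV}(P_{0,\beta},P_{1,\beta})\le n^{-r},\qquad \tau(1,\beta)-\tau(0,\beta)\ge\varepsilon_0\quad\text{under }\mathrm{do}(A=\mathbf 1).$$
*The two means agree under $\mathrm{do}(A=\mathbf 0)$. For all but countably many $\beta$, both parameters are regular under $\mathrm{do}(A=\mathbf 1)$.*

Hence even $n^{r-1}$ independent copies of the experiment do not suffice. The construction has three ingredients: extensive latent confounding, a treatment upstream of it, and contagion downstream of it. Removing any one of them, in the senses below, restores estimability on every network.

**Corollary 1.** *In a bounded model, let $Y^*$ be identified.*

*(i) If the districts of $Y^*$ have bounded size, then $\delta_n=O(\sqrt{\log n/n})$ for a suitable $k$, and $\tau(\hat\theta)$ is consistent at regular $\theta$.*

*(ii) Let $L\subseteq Y^*$ contain all observed parents and neighbors of its members, and put $T=Y^*\setminus L$. Suppose no bidirected edge joins $L$ to $T$, and $\Gamma_T$ is log-separable. Then the mean of $F$ under $Q_{\hat\theta}[T]$, evaluated at $a$ and the observed $X_L$, is consistent at regular $\theta$.*

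*(iii) Suppose $\mathcal G_{Y^*}$ has no undirected edge and $F=n^{-1}\sum_{i=1}^nf_i$. Suppose each $f_i\in[0,1]$ uses at most $K$ variables, and each variable is used at most $K$ times. Then $|\tau(\hat\theta)-\tau(\theta)|\le C\sqrt{\log n/n}$ with probability at least $1-C/n$, for every $\theta$.*

Part (i) covers the finite-valued version of the front-door model of [22], on any bounded-degree network and at any fixed strength of contagion.

## 6 Conclusion

For bounded chain graph models, identification guarantees estimability from one sample exactly when latent confounding can be cut into sub-logarithmic pieces. On expanders, a correct identifying formula may have no consistent estimator.

Our results assume block-safety, positivity, bounded degree and depth, and known finite state spaces. We do not claim that the rates are optimal. The general lower bound uses known unit-specific mechanisms, although Section 2 shows that identical binary mechanisms suffice on cubic graphs of logarithmic girth.

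## A Proofs

### A.1 Preliminaries

Changing one variable affects boundedly many potentials. It therefore changes the product of all numerators, and the product of all normalizing constants, by bounded factors. So there is $\kappa=\kappa(K)>0$ that bounds from below every local factor $p(x_v\mid x_{\mathrm{bd}(v)})$ and every conditional probability of one variable given any others. It follows that $Q[U]\ge\kappa^{|U|}$.

Similarly, $\log p_\theta(x_V)$ is $Cn$-Lipschitz in $\theta$, and $\log Q_\theta[U]$ is $C|U|$-Lipschitz.

We use two facts about reachability.

**(R1)** *If $P$ is reachable and $P\subseteq S\subseteq D^*$, then $P$ is reachable from $S$.* Restrict the removal sequence to $S$. Districts and descendant sets can only shrink.

**(R2)** *If $U$ is reachable and $U'$ is ancestral in $U$, then every district $P$ of $U'$ is reachable.* First remove $U\setminus U'$ in reverse topological order. Each vertex is childless when removed. Then remove $U'\setminus P$ in reverse topological order. Each vertex is last in its current district when removed.

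Finally, let $Y$ have law proportional to $e^{-\lambda N(y)}$ on a finite set $\mathfrak Y$, with $\lambda>0$ and normalizing constant $\mathcal Z$. Its entropy equals $\lambda\mathbb EN+\log\mathcal Z$ and is at most $\log|\mathfrak Y|$. Since $\log\mathcal Z\ge-\lambda\min N$,
$$\mathbb E N\le\min N+\lambda^{-1}\log|\mathfrak Y|.\tag{6}$$

### A.2 Proof of Theorem 1

Fix disjoint reachable sets $P_1,\dots,P_m$, each of size at most $k$. Let $S_j$ consist of $P_j$ and its ancestors in $\mathcal G_{D^*}$. Let $R_j\subseteq B^*$ be the observed parents of $S_j$ that lie outside $S_j$. Both sets lie within distance $K$ of $P_j$ and have size at most $C|P_j|$. The kernel $Q[S_j]$ is a law for $X_{S_j}$ given $x_{R_j}$.

For parameters $\theta,\theta'$, define
$$\gamma_v=\max_x\left|\log\frac{p_\theta(x_v\mid x_{\mathrm{bd}(v)})}{p_{\theta'}(x_v\mid x_{\mathrm{bd}(v)})}\right|\quad(v\in B^*),\qquad t_j=\max_{w}\mathrm{TV}\big(Q_\theta[S_j](\cdot\mid w),Q_{\theta'}[S_j](\cdot\mid w)\big).$$
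Put $G=\sum_v\gamma_v$ and $d(\theta,\theta')=G+\sum_jt_j$. Then $d$ is a pseudometric, and $d(\theta,\theta')\le Cn\|\theta-\theta'\|_\infty$. Write $e(U)=\|\log Q_\theta[U]-\log Q_{\theta'}[U]\|_\infty$.

**Claim 1.** *For $U\subseteq B^*$ we have $e(U)\le2\sum_{v\in U}\gamma_v$. Also $e(P_j)\le e^{Ck}t_j$.*

Fix a block $B$ and the values outside $U\cap B$. Consider the log ratio of the two conditional laws of $X_{U\cap B}$. Changing coordinate $v$ changes this function by at most $2\gamma_v$. Both laws sum to one, so its maximum is nonnegative and its minimum is nonpositive. Its absolute value is therefore at most $2\sum_{v\in U\cap B}\gamma_v$. Summing over blocks gives the first bound.

For the second, positivity gives $e(S_j)\le\kappa^{-|S_j|}t_j$. Suppose $v$ is fixable in $U$, with district $D$. Let $U_0$ be $U$ with the proper descendants of $v$ in $\mathcal G_U$ removed. Then $D\subseteq U_0$. By (1), both $Q[U]/Q[U\setminus v]$ and $Q[U_0]/Q[U_0\setminus v]$ equal $Q[D]/Q[D\setminus v]$. Hence
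$$Q[U\setminus v]=Q[U]\,\frac{Q[U_0\setminus v]}{Q[U_0]}.$$
By (2), the numerator and denominator are marginals of $Q[U]$. Marginalization does not increase the sup norm of a log ratio, so $e(U\setminus v)\le3e(U)$. By (R1), $e(P_j)\le3^{|S_j|}e(S_j)$.

**Claim 2.** *There is a test of $P_\theta$ against $P_{\theta'}$ with both error probabilities at most $\exp(-cG^2/n)$.*

Color $B^*$ with $C$ colors so that vertices of the same color are at distance at least 3. By Cauchy–Schwarz, some color class $I$ has $\sum_{v\in I}\gamma_v^2\ge cG^2/n$. Define the observable statistic
$$\Lambda=\prod_{v\in I}\sqrt{\frac{p_{\theta'}(X_v\mid X_{\mathrm{bd}(v)})}{p_{\theta}(X_v\mid X_{\mathrm{bd}(v)})}},$$
and put $\rho_v(w)=\sum_{x_v}\sqrt{p_\theta(x_v\mid w)p_{\theta'}(x_v\mid w)}\le1$.

Order the blocks topologically, and put the vertices of $I$ last within each block. The conditional law of $X_v$ given its predecessors is then $p_\theta(x_v\mid x_{\mathrm{bd}(v)})$ for each $v\in I$. Let $\tilde P$ be the sequential law that replaces these conditionals by $\sqrt{p_\theta p_{\theta'}}/\rho_v$ and keeps all the others. Then
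$$\mathbb E_\theta\Lambda=\tilde{\mathbb E}\prod_{v\in I}\rho_v(X_{\mathrm{bd}(v)}).$$

Let $w_v$ be a boundary value at which $\gamma_v$ is attained. Since $1-\rho_v=\frac12\sum(\sqrt{p_\theta}-\sqrt{p_{\theta'}})^2$, we have $1-\rho_v(w_v)\ge\kappa\gamma_v^2/8$.

The boundaries $\mathrm{bd}(v)$, $v\in I$, are disjoint and avoid $I$. Under $\tilde P$, each boundary variable takes its prescribed value with conditional probability at least $\kappa$. We can thus generate $\tilde P$ using independent coins of bias $\kappa$, where a success forces the prescribed value. This gives
$$\mathbb E_\theta\Lambda\le\prod_{v\in I}(1-\kappa^{K+1}\gamma_v^2/8)\le e^{-cG^2/n}.$$
By symmetry the same bound holds for $\mathbb E_{\theta'}\Lambda^{-1}$. Accept $\theta$ when $\Lambda<1$, and apply Markov's inequality.

We now turn to the districts. Say that two indices conflict if their sets $P_j$ are within distance $2K+2$. Each index conflicts with at most $Ck$ others, so the indices split into at most $Ck$ classes without conflicts. Let $J$ be the class that maximizes $t_J=\sum_{j\in J}t_j$. The sets $S_j\cup R_j$, $j\in J$, are at mutual distance at least 3.

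Choose values $w_j$ and events $\mathcal A_j$ such that $\mu_j^\theta:=Q_\theta[S_j](\mathcal A_j\mid w_j)$ satisfies $\mu_j^\theta-\mu_j^{\theta'}=t_j$. Define
$$Z_j^\theta=\frac{\mathbf 1\{X_{R_j}=w_j,\ X_{S_j}\in\mathcal A_j\}}{Q_\theta[R_j](X)},$$
and define $Z_j^{\theta'}$ likewise. These are functions of the observed data. The inverse weights are at most $\zeta=e^{Ck}$, so all these variables lie in $[0,\zeta]$.

**Claim 3.** *For every $J'\subseteq J$, $\ \mathbb E_\theta\prod_{j\in J'}Z_j^\theta=\prod_{j\in J'}\mu_j^\theta$. Consequently, for $u>0$, each of the two tails satisfies*
$$P_\theta\Big(\pm\sum_{j\in J}(Z_j^\theta-\mu_j^\theta)\ge u\Big)\le\exp\{-2u^2/(|J|\zeta^2)\}.$$

Let $S$ and $R$ be the unions of the $S_j$ and of the $R_j$ over $J'$. The $R_j$ are disjoint and nonadjacent, so $Q[R]=\prod_{J'}Q[R_j]$. Dividing the joint law by $Q[R]$ gives
$$p(x_H)\prod_{v\in D^*}p(x_v\mid x_{\mathrm{pa}(v)})\prod_{B\subseteq B^*}p(x_{B\setminus R}\mid x_{\mathrm{pa}(B)}).$$
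With $x_R$ held at $w=(w_j)$, this is a recursively defined probability law for the remaining variables.

All parents of $S$ lie in $S\cup H\cup R$. Summing out the other variables in reverse topological order therefore shows that $X_S$ has law $Q[S](\cdot\mid w)$. Different $S_j$ share no hidden parent, so $Q[S]=\prod_{J'}Q[S_j]$. This proves the identity.

For the tail bound we use the classical argument for multiplicative systems [1]. For real $\lambda$ and $z\in[0,\zeta]$, convexity gives $e^{\lambda z}\le1+(e^{\lambda\zeta}-1)z/\zeta$. Multiply these inequalities, expand the product, and use the identity:
$$\mathbb E_\theta e^{\lambda\sum_JZ_j^\theta}\le\prod_{j\in J}\Big(1+(e^{\lambda\zeta}-1)\frac{\mu_j^\theta}{\zeta}\Big)\le\exp\Big(\lambda\sum_J\mu_j^\theta+\frac{|J|\lambda^2\zeta^2}{8}\Big).$$
The last step is Hoeffding's lemma. Chernoff's bound finishes the claim.

**Claim 4.** *There is a test of $P_\theta$ against $P_{\theta'}$ with both errors at most $\exp\{-d(\theta,\theta')^2/(ne^{Ck})\}$. It can be computed in $ne^{Ck}$ operations.*

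We have $d\le G+Ckt_J$. If $t_J\le4\zeta G$, then $d\le e^{Ck}G$, and Claim 2 suffices.

Otherwise $d\le Ckt_J$. By Claim 1 and the disjointness of the $R_j$,
$$\Big|\sum_JZ_j^\theta-\sum_JZ_j^{\theta'}\Big|\le\zeta\sum_Je(R_j)\le2\zeta G\le t_J/2 .$$
Accept $\theta$ when $\sum_J(Z_j^\theta-\mu_j^\theta)>-t_J/4$. On this event, $\sum_J(Z_j^{\theta'}-\mu_j^{\theta'})>t_J/4$. Claim 3, applied under each parameter, bounds both errors by $\exp\{-t_J^2/(8|J|\zeta^2)\}$.

All the local quantities are computed by enumeration over at most $Ck$ variables.

**Claim 5.** *With probability at least $1-C/n$, $\ d(\theta,\hat\theta)\le e^{Ck}\sqrt{n\log n}$. The same holds for an estimator $\tilde\theta$ computable in $n^Ce^{Ck}$ operations.*

Let $\Theta_n$ be the grid of mesh $1/n$ in $[0,1]^q$. Rounding to $\Theta_n$ moves a parameter by at most $C$ in $d$, and changes likelihoods by at most a constant factor $C_0$. Choose $u=e^{Ck}\sqrt{n\log n}$ so that the tests of Claim 4 have errors at most $(n+1)^{-q-1}$ whenever $d>u$.

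Let $\theta'\in\Theta_n$ have $d(\theta,\theta')>u$, and let $\mathcal E$ be the event that the test accepts $\theta$. Then
$$P_\theta\big(p_{\theta'}(X_V)\ge p_\theta(X_V)/C_0\big)\le P_\theta(\mathcal E^c)+C_0P_{\theta'}(\mathcal E)\le C(n+1)^{-q-1}.$$
The rounding of $\hat\theta$ has likelihood at least $p_\theta(X_V)/C_0$. A union bound over $\Theta_n$ gives $d(\theta,\hat\theta)\le u+C$ with the required probability.

For $\tilde\theta$, run one test for each pair of grid points. Give each point a score equal to its largest distance to a point that beats it, or zero if there is none. Let $\tilde\theta$ minimize the score. Let $\theta^\circ$ be the rounding of $\theta$. Since $P_\theta\le C_0P_{\theta^\circ}$, the score of $\theta^\circ$ is at most $u$ with probability at least $1-C/n$. The score of $\tilde\theta$ is then also at most $u$. If the two points differ, one beats the other, so $d(\tilde\theta,\theta^\circ)\le u$.

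**Completing the proof.** Take $s=\mathrm{sep}(\Gamma_T,k)$ vertices that separate $\Gamma_T$. Let $T_1$ consist of these vertices and their descendants in $\mathcal G_{T\cap D^*}$. Then $|T_1|\le Cs$, and $T'=(T\cap D^*)\setminus T_1$ is ancestral in $T\cap D^*$.

The districts of $T'$ have size at most $k$. They are reachable by (R2), applied within each district of $T$. Take them as the sets $P_j$. Dropping the factors of the vertices in $T_1$ gives
$$\kappa^{|T_1|}Q[T']\le Q[T\cap D^*]\le Q[T'].$$
By (1) and Claim 1, $e(T)\le Cs+e^{Ck}d(\theta,\theta')$ for all $\theta,\theta'$. Claim 5 now gives (3). ∎

### A.3 A Code That Is Uniform on Small Clusters

**Lemma 1.** *Given $K,\Delta,\varepsilon$, there are integers $\ell,b$ with the following property. Let $\Gamma$ have at most $Kn$ vertices and maximum degree at most $\Delta$, and suppose $\mathrm{sep}(\Gamma,k)\ge\varepsilon n$ for an integer $k\ge1$. Then there are vertex sets $W_0\subseteq W$ with $|W|\ge\varepsilon n/2$, and linear maps*
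$$\Phi_v:(\mathbb F_2^\ell)^E\to\mathbb F_2^{b_v},\qquad b_v\le b,\quad v\in W_0,$$
*where $E$ is the edge set induced on $W$. Each $\Phi_v$ depends only on the edges at $v$, and:*

*(i) If all components of $S\subseteq W_0$ have size at most $k$, and $U$ is uniform, then $(\Phi_v(U))_{v\in S}$ is uniform.*

*(ii) $\sum_{v\in W_0}b_v\ge\ell|E|+3|W|$.*

*Proof.* **An expanding subgraph.** Put $\nu=\lceil2K/\varepsilon\rceil$, and start with $W$ equal to the whole vertex set. While some nonempty $S\subseteq W$ with $|S|\le k$ sends fewer than $|S|/\nu$ edges to $W\setminus S$, mark the endpoints in $S$ of those edges and remove $S$ from $W$.

At most $\varepsilon n/2$ vertices get marked. Deleting them and the final $W$ leaves no edge between different removed sets, so it leaves components of size at most $k$. Hence $|W|\ge\varepsilon n/2$. Moreover, every $S\subseteq W$ with $|S|\le k$ sends at least $|S|/\nu$ edges to $W\setminus S$.

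**Dimensions.** Choose an integer $g\ge6$ with $\sum_{s\ge1}(\Delta^22^{-g})^s\le1/(6\nu\Delta)$. With degrees taken in $W$, set
$$\ell=4\nu g,\qquad b_v=2\nu g\deg(v)+g,\qquad b=3\nu g\Delta .$$
Then $\sum_Wb_v=\ell|E|+g|W|$. Let $E(S)$ be the set of edges in $E$ that meet $S$. For $|S|\le k$,
$$\ell|E(S)|\ge\frac\ell2\Big(\sum_{v\in S}\deg(v)+\frac{|S|}\nu\Big)=\sum_{v\in S}b_v+g|S|.\tag{7}$$

**Random maps.** Let $\Phi_v(u)=\sum_{e\ni v}L_{v,e}u_e$, with independent uniform binary matrices $L_{v,e}$. Call a connected set $S\subseteq W$ with $|S|\le k$ *bad* if there are nonzero vectors $\lambda_v$, $v\in S$, such that $\sum_S\lambda_v^\top\Phi_v\equiv0$.

For fixed nonzero vectors, the coefficients of $u_e$ in this sum are independent and uniform over $e\in E(S)$. By (7) and a union bound, $S$ is bad with probability at most $2^{-g|S|}$.

At most $\Delta^{2s}$ connected sets of size $s$ contain a given vertex, since each is traced by a walk around a spanning tree. So each vertex lies in a bad set with probability at most $1/(6\nu\Delta)$. We can therefore fix the matrices so that the sum of $b_v$ over vertices in bad sets is at most $g|W|/2$. Let $W_0$ consist of the other vertices. This gives (ii).

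If (i) failed, a nontrivial relation $\sum\lambda_v^\top\Phi_v\equiv0$ would be supported in $S$. Different components of its support meet disjoint sets of edges, so each component would carry a relation of its own. That would be a bad set inside $W_0$, a contradiction. ∎

**The planted mechanism.** Suppose $(\Gamma_n)$ is not log-separable. Then there are $\xi,\varepsilon>0$ such that Lemma 1 applies with $k=\lfloor\xi\log n\rfloor$ for infinitely many $n$. For these $n$, put $\eta=1/b$ and $\sigma=\theta_1(1-\eta/4)$, where $\theta_1\in[0,1]$.

Let the $U_e$ be independent and uniform, and let the switches $A_v$ be independent Bernoulli$(\pi)$. For $v\in W_0$, independently, put $M_v=\Phi_v(U)$ with probability $\sigma A_v$. Otherwise draw $M_v$ uniformly. The logarithms of these mechanisms are bounded and Lipschitz in $\theta_1$, uniformly in $n$.

Suppose the vertices with $A_v=1$ form components of size at most $k$. Condition also on the set of vertices at which $\Phi_v(U)$ is used. Lemma 1(i) then shows that $M$ is uniform, whatever $\theta_1$ is. So the laws of $(A,M)$ at $\theta_1=0$ and $\theta_1=1$ differ in total variation by at most the probability of a larger component, which is at most
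$$Kn(\Delta^2\pi)^{k+1}\le Kn^{-r}.\tag{8}$$
The last inequality holds once the constant $\pi$ satisfies $(\Delta^2\pi)^\xi\le e^{-r-1}$.

### A.4 Proof of Theorem 2

If $\Gamma_T$ is log-separable, apply Theorem 1 with $k=(\log n)/(4C)$. Then $e^{Ck}=n^{1/4}$, and $\delta_n\to0$.

Otherwise, apply the planted mechanism to $\Gamma_T$ with $r=1$. Store each $U_e$ as one coordinate of a common hidden parent of the endpoints of $e$. Each hidden vertex stores at most $K^2$ of them. For $v\in W_0$, let $X_v=(A_v,M_v)$. Make all other variables independent and uniform. For the remaining $n$, use any bounded model.

This is a bounded model, and by (8) the observed laws at $\theta_1=0$ and $\theta_1=1$ have total variation distance tending to zero along the chosen $n$.

Consider a configuration with $A_v=1$ and $M_v=0$ for all $v\in W_0$. At $\theta_1=1$, keep only the contribution in which $U=0$ and $\Phi_v(U)$ is used at every vertex. By Lemma 1(ii),
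$$\frac{Q_1[T]}{Q_0[T]}\ge\frac{2^{-\ell|E|}(1-\eta/4)^{|W|}}{2^{-\sum_{W_0}b_v}}\ge2^{2|W|}\ge2^{\varepsilon n}.$$
No kernel is within $o(n)$ of both in log-probability, so $Q[T]$ is not estimable. ∎

### A.5 Proof of Proposition 1

Work under $\mathrm{do}(a)$, and let $X'=X_{Y^*\setminus O}$. Given $X'$, the law of $X_O$ is proportional to $\exp(\mathcal H+\beta nF)$. Call its normalizing constant $\mathcal Z(\beta)$. The law of $X'$ is free of $\beta$. Hence $\psi(\beta)=n^{-1}\mathbb E\log\mathcal Z(\beta)$ is convex, with derivative $\tau(\beta)$.

No undirected edge of $\mathcal G_{Y^*}$ meets $Y^*\setminus O$. So $X'$ can be generated from independent noise variables, one for each vertex. By bounded degree and depth, changing one of them changes $\log\mathcal Z$ by at most $C$. McDiarmid's inequality [14] gives
$$P(|\log\mathcal Z(\beta)-n\psi(\beta)|>nu)\le2e^{-cnu^2}.$$

Let $t\le\beta\le1-t$ and $0<\varepsilon\le1$, and take $u=t\varepsilon/3$. When the deviations at $\beta$ and $\beta+t$ are both at most $nu$, convexity gives
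$$\mathbb E[e^{ntF}\mid X']=\frac{\mathcal Z(\beta+t)}{\mathcal Z(\beta)}\le\exp\{nt\,\tau(\beta+t)+2nt\varepsilon/3\}.$$
Apply Markov's inequality, and argue likewise with $-t$. We obtain
$$P\big(F\notin[\tau(\beta-t)-\varepsilon,\ \tau(\beta+t)+\varepsilon]\big)\le10e^{-cnt^2\varepsilon^2}.\tag{9}$$

For (i), Helly's selection theorem gives a subsequence along which the monotone functions $\tau$ converge pointwise. By (9), every interior continuity point of the limit is regular along this subsequence. A monotone function has only countably many discontinuities.

For (ii), take $\varepsilon=t=(2\delta_n/c)^{1/4}$. We may assume $t<1/2$, since the bound is otherwise trivial. On the event of Theorem 1, the argument for (4) and inequality (9) give
$$|\tau(\hat\theta)-\tau(\theta)|\le\tau(\beta+t)-\tau(\beta-t)+t+10e^{-n\delta_n}.$$
The integral of $\tau(\beta+t)-\tau(\beta-t)$ over $[t,1-t]$ is at most $2t$. The remaining values of $\beta$ contribute at most $2t$. Finally, $C/n+10e^{-n\delta_n}\le C\delta_n^{1/4}$, because $\delta_n\ge c\,n^{-1/2}$. ∎

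### A.6 Proof of Theorem 4

Apply the planted mechanism to the network, so that $K=1$ in (8). The switches $A_i$ are the treatments.

For $i\in W$, let $Y_i=(Y_{i,e})$ have one coordinate in $\mathbb F_2^\ell$ for each edge $e\in E$ at $i$. Variables not yet specified are independent and uniform. Define
$$N(y,m)=\#\{i\in W_0:\Phi_i(y_i)\ne m_i\}+\#\{e=ij\in E:y_{i,e}\ne y_{j,e}\}.$$
Given $M$, let $Y$ have law proportional to $e^{-\lambda N(y,M)}$, where $\lambda=4\ell\Delta/\eta+\beta/(\Delta+1)$. Put
$$F=1-\frac{N}{(\Delta+1)n}.$$

This is a bounded model with diagram (5), and $\beta$ is an intercept. The set $Y^*$ consists of the $M_i$ and $Y_i$. Its districts are districts of $D^*$, so it is identified by (R2). The law of $Y$ given $M$ does not involve $\theta_1$, so (8) gives the total variation bound. Under $\mathrm{do}(A=\mathbf0)$, the parameter $\theta_1$ has no effect. Now intervene with $A=\mathbf1$.

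**The case $\theta_1=1$.** The choice $y_{i,e}=U_e$ violates only constraints at vertices where $M_i$ was drawn uniformly. Hence $\mathbb E\min_yN\le\eta|W|/4$. The variables $Y_i$, $i\in W$, have at most $2^{\ell\Delta|W|}$ joint states. By (6),
$$\mathbb EN\le\eta|W|/2 .$$

**The case $\theta_1=0$.** Now $M$ is uniform. Suppose $N(y,M)\le\eta|W|$ for some $y$. For each edge $e$, let $u_e$ be the value $y_{i,e}$ at one chosen endpoint $i$. Each inconsistent edge affects only its other endpoint. So $\Phi_i(u)\ne M_i$ for at most $\eta|W|$ vertices of $W_0$.

Take a union bound over $u$ and over the exceptional set of vertices. By Lemma 1(ii) and $\eta b=1$, such a $u$ exists with probability at most
$$2^{\ell|E|}\cdot2^{|W|}\cdot2^{-\sum_{W_0}b_v+\eta b|W|}\le2^{-|W|}.$$
Thus $\mathbb EN\ge3\eta|W|/4$ for large $n$.

Together the two cases give, for every $\beta$,
$$\tau(1,\beta)-\tau(0,\beta)\ge\frac{\eta|W|}{4(\Delta+1)n}\ge\frac{\eta\varepsilon}{8(\Delta+1)}=:\varepsilon_0 .$$

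By Proposition 1(i), applied twice, we can pass to an infinite set of $n$ along which both parameters are regular for all but countably many $\beta$. For all other $n$, take $F$ constant and a model that does not depend on the parameter. ∎

### A.7 Proof of Theorem 3

**(a) implies (b).** Take $s$ units whose deletion leaves components of size at most $k$. Delete from $\Gamma_{Y^*}$ the at most $Cs$ variables that belong to these units or to adjacent units. If $u\leftrightarrow v$ both remain, the unit of their common hidden parent is not among the $s$ units. So the units of $u$ and $v$ lie in the same component. This shows that $\mathrm{sep}(\Gamma_{Y^*},Kk)\le Cs$. Thus $\Gamma_{Y^*}$ is log-separable, and Theorem 2 applies.

**(b) implies (c).** This follows from (4). Under (a), Theorem 1 allows $\hat Q=Q_{\hat\theta}[Y^*]$, which gives the estimator $\tau(\hat\theta)$.

**(c) implies (a).** If (a) fails, Theorem 4 provides two regular parameters. Along a subsequence, their observed laws have total variation distance tending to zero, while their means differ by at least $\varepsilon_0$. No estimator is consistent at both.

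**Computation.** Take $k$ to be a sufficiently small multiple of $\log n$, and compute $\tilde\theta$. Set to zero every potential that involves a variable of one of the $s$ deleted units. This changes $\log Q_{\tilde\theta}[Y^*]$ by at most $Cs=o(n)$.

Each remaining potential has a vertex adjacent to all its other vertices, so it lies within one component. The modified law is therefore a product over components, and it can be sampled in $ne^{Ck}$ operations. With probability tending to one, it is at most $e^{o(n)}$ times the true interventional law. At a regular $\theta$, the value of $F$ in a single draw is thus consistent. ∎

### A.8 Proof of Corollary 1

For (i), apply Theorem 1 with $k$ equal to the bound on district sizes, and then use (4).

For (ii), the districts of $T$ are districts of $Y^*$, so Theorem 1 applies to $T$. We have $Q[Y^*]=Q[L]Q[T]$, and $Q[L]$ is the law of $X_L$ with or without the intervention. Apply (4) conditionally on $X_L$. By regularity, the conditional probability on its right side has exponentially small expectation over the observed $X_L$. Markov's inequality gives the result.

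For (iii), let $Y_i^*$ consist of the variables used by $f_i$ and their ancestors in $\mathcal G_{Y^*}$. Their law under $\mathrm{do}(a)$ is $Q[Y_i^*]$. These sets have bounded size, and each vertex lies in boundedly many of them.

Their districts are reachable by (R2). Counted with multiplicity, the districts split into at most $C$ families of disjoint sets. Apply Claims 1 and 5 to each family, with $k$ constant and $\theta'=\hat\theta$. With probability at least $1-C/n$, this gives $\sum_ie(Y_i^*)\le C\sqrt{n\log n}$. Total variation distance is at most the sup norm of the log ratio, so the two means of $f_i$ differ by at most $e(Y_i^*)$. Averaging over $i$ completes the proof. ∎

## B Derivations

We verify the claims of Section 2. The network has $|E|=3n/2$ ties. Let $g\ge\xi\log n$ be its girth.

A cycle of invited users contains a path of $g$ invited users. This has probability at most $n(2\pi)^g$, which tends to zero for a small constant $\pi$. Outside this event the invited users span a forest. Then $M$ is uniform for every $\sigma$, so the observed laws have total variation distance $o(1)$.

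Now let everyone be invited. If $\sigma=0.98$, the configuration $y=U$ strains each tie with probability $0.01$. By (6),
$$\frac{\mathbb EN}{|E|}\le0.01+\frac{2\log2}{3\cdot50}<0.02 .$$

If $\sigma=0$, the signs are independent fair coins. The binary entropy of $0.05$ is less than $0.29$. So a fixed $y$ strains at most $0.05|E|$ ties with probability at most $2^{-0.71|E|}$. There are $2^{2|E|/3}$ choices of $y$. With probability tending to one, every configuration therefore strains more than $0.05|E|$ ties, and $\mathbb EN/|E|\ge0.05-o(1)$.
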